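\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\HP}[1]{\mathbb{H}P^{#1}}
\newcommand{\HB}{\mathbf{H}}
\newcommand{\EB}{\mathbf{E}}
\newcommand{\FB}{\mathbf{F}}
\newcommand{\spb}{\mathbf{S}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hol}{\mathfrak{h}}
\newcommand{\Sw}{\mathcal{U}}
\newcommand{\es}{\,\lrcorner\,}
\newcommand{\dn}{\wedge_\circ}
\newcommand{\Lo}{\Lambda_\circ}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof.}\hskip2mm}
\providecommand{\qed}{}
\renewcommand{\qed}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
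\newtheorem{Corollary}{Corollary}[section]

\title{Quaternionic Killing Spinors without Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among compact quaternionic K\"ahler manifolds only $\HP n$ attains the lower bound of Kramer, Semmelmann and Weingart for the Dirac spectrum. We determine the limiting case without assuming compactness or completeness. The limiting manifolds are locally quaternionic joins in which no factor with non--flat cone has more than half the dimension. If the singular set has codimension greater than two, this holds globally on the universal cover. New limiting spaces occur in every dimension. We also classify the quaternionic K\"ahler manifolds with quaternionic Killing spinors for both signs of the scalar curvature, locally and in the complete case, and we count the solutions.
\end{abstract}

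\tableofcontents

\section{Introduction}

Let $(M^{4n},g)$, $n\ge2$, be a connected quaternionic K\"ahler spin manifold of scalar curvature $\kappa$, and put
$$\lambda_0^2:=\frac\kappa4\,\frac{n+3}{n+2}.$$
If $M$ is compact and $\kappa>0$, the Dirac operator satisfies $D^2\ge\lambda_0^2$ by a theorem of W.~Kramer, U.~Semmelmann and G.~Weingart \cite{KSW1}. In \cite{KSW2} they translated the case of equality into the quaternionic Killing equation and excluded all Wolf spaces other than $\HP n$. In \cite{KSW3} they excluded all other compact manifolds as well. Proofs of the LeBrun--Salamon conjecture have now appeared \cite{OAI,HLW}, and with J.-L.~Milhorat's computations \cite{Mil} they give the first eigenvalue of every smooth compact example.

These results say nothing about singular spaces, which quotient constructions and nilpotent orbits provide in large numbers. Nor do they cover negative scalar curvature, where the Killing equation has an imaginary parameter. The present article treats both cases.

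On an incomplete manifold we use the Friedrichs extension of $D^2$. Its form domain $H^1_0$ is the $H^1$--closure of the compactly supported spinors. We call $M$ \emph{$p$--closed} if the constant function $1$ is a $W^{1,p}$--limit of compactly supported functions. This means that $M$ has finite volume and an ideal boundary of $p$--capacity zero, a weak way of saying that the singular set has codimension at least $p$.

A.~Swann \cite{Sw} associated with a quaternionic K\"ahler space $M_i^{4n_i}$ a hyperk\"ahler cone $C_i$ such that $M_i=C_i/\Hq^*$. He also introduced the \emph{join}
$$\HP{d-1}*M_1*\dots*M_m:=\big((\Hq^d\times C_1\times\dots\times C_m)\setminus\{0\}\big)/\Hq^*,\qquad n+1=d+\sum(n_i+1).$$
Here $d,m\ge0$, and the $M_i$ may be incomplete orbifolds. Unless stated otherwise we assume that $C_i$ has the full restricted holonomy group $\Sp(n_i+1)$, which forces $n_i\ge1$. We call the join \emph{balanced} if
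$$2n_i\le n\quad\mbox{for all }i,\qquad\mbox{and}\qquad d\ge1\quad\mbox{if $n$ is odd}.$$
Finally we write $P_k:=1+x^2+\dots+x^{2k}$. All isomorphisms are understood up to a constant scale.

\begin{Theorem}\label{A}
Let $M^{4n}$, $n\geq 2$, be a connected quaternionic K\"ahler spin manifold with $\kappa>0$, not necessarily complete. Then $D^2\ge\lambda_0^2$, and the following holds.
\begin{enumerate}
\item[(a)] $\lambda_0^2$ is an eigenvalue if and only if $M$ is $2$--closed and carries a quaternionic Killing spinor. In this case $M$ is locally isomorphic to a balanced join.
\item[(b)] Let $M$ be $2$--closed and locally isomorphic to a join, and let $N$ be the coefficient of $x^n$ in
$$(1-x^2)(1+x)^{2d}\,P_{n_1+1}\cdots P_{n_m+1}.$$
The multiplicity of $\lambda_0^2$ is at most $2N$, with equality if $M$ is simply connected. Moreover $N>0$ if and only if the join is balanced.
\item[(c)] If $\lambda_0^2$ is an eigenvalue and $M$ is $p$--closed for some $p>2$, then the universal cover of $M$ is an open dense subset of a balanced join. This is false for $p=2$.
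\end{enumerate}
\end{Theorem}

Every balanced join of Wolf spaces attains the bound. For instance $\HP{n-2}*\C P^2$ is a limiting space with compact completion which is not locally isometric to $\HP n$. So the rigidity theorem of \cite{KSW3} fails for singular spaces in every dimension.

For $\kappa<0$ there are many complete solutions. They come from two constructions described in Section \ref{models}. The \emph{hyperbolic extension} of a quaternionic K\"ahler manifold $M_1$ is a ball bundle with totally geodesic zero section $M_1$. The \emph{parabolic extension} is a doubly warped metric on $\R\times\Sigma$, where $\Sigma^{4n-1}$ is transversally hyperk\"ahler.

\begin{Theorem}\label{B}
A complete simply connected quaternionic K\"ahler spin manifold $M^{4n}$, $n\ge2$, carries a quaternionic Killing spinor with some parameter $\lambda\in\C\setminus\{0\}$ if and only if it is one of the following:
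\begin{enumerate}
\item[(i)] the projective space $\HP n$ or the hyperbolic space $\Hq H^n$;
\item[(ii)] a hyperbolic extension of a complete simply connected $M_1$ with $4\le\dim M_1\le2n$;
\item[(iii)] the parabolic extension of a complete simply connected $\Sigma$ whose transverse metric has no non--flat local de Rham factor of dimension greater than $2n$, and has a flat factor if $n$ is odd.
\end{enumerate}
\end{Theorem}

Both theorems rest on a local classification with an exact count of the solutions (Theorem \ref{local}). We also show that the Killing equation is locally equivalent to a single twistor equation (Theorem \ref{prol}). This removes compactness and the eigenvalue equation from the equivalence proved in \cite{KSW2}.

The interpretation of the Killing connection on the hyperk\"ahler cone is due to \cite{KSW3}, following C.~B\"ar's cone construction \cite{Ba1}. Theorem \ref{B} is the quaternionic counterpart of H.~Baum's classification of imaginary Killing spinors \cite{Bau}, and Friedrich's estimate on incomplete manifolds is treated in \cite{Ba2}. Lemma \ref{gallot} adapts an argument of S.~Gallot \cite{Ga}; compare \cite{ACGL}. Holonomy algebras in $\mathfrak{sp}(1,n)$ were classified by N.~Bezvitnaya \cite{Be}, but for cones a short direct argument suffices. The parabolic metrics are known \cite{AF,Co}, and related local normal forms occur in \cite{Al}. For conical symplectic varieties Y.~Odaka \cite{Od} recently obtained a Bochner principle and a product decomposition of a finite cover. Our spaces are not assumed to be algebraic, and we do not use his results.

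\section{Spin Geometry and Hyperk\"ahler Cones}

Quaternionic K\"ahler metrics are Einstein and hence real analytic. For the connections below, local and restricted holonomy therefore agree, and local parallel sections extend over simply connected manifolds.

\subsection{Preliminaries on the E--H--Formalism}

We follow the conventions of \cite{KSW2}. The defining representations $H$ of $\Sp(1)$ and $E$ of $\Sp(n)$ carry symplectic forms $\sigma$ and quaternionic structures $J$. They define local bundles with $TM^\C=\HB\otimes\EB$.

For a complex symplectic space $V$ with symplectic basis $p_i,q_i$ put $v^\sharp=\sigma(v,\cdot)$ and $L_V=\sum p_i\wedge q_i$, so that $v^\sharp\es L_V=-v$. The Lie algebra $\mathfrak{sp}(V)=\Sym^2V$ acts on $\Lambda V$ by the derivations
$$uv=u\wedge v^\sharp\es+\;v\wedge u^\sharp\es.$$
For $\phi$ in the primitive space $\Lo^sE$, the primitive part of $e\wedge\phi$ is
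$$e\dn\phi=e\wedge\phi-\tfrac1{n-s+1}L_E\wedge e^\sharp\es\phi.$$
The operators $e\dn$ anticommute. For $X=h\otimes e$ and $Y=h'\otimes e'$ the curvature tensor is
\begin{equation}\label{curv}
R_{X,Y}=-\tfrac{\kappa}{8n(n+2)}\big(\sigma(e,e')hh'+\sigma(h,h')ee'\big)+R^{hyper}_{X,Y},\qquad R^{hyper}_{X,Y}=\sigma(h,h')\,\mathfrak R_{e,e'}\in\Sym^2\EB,
\end{equation}
where $\mathfrak R$ is a section of $\Sym^4\EB^*$.

The spinor bundle is the sum of the bundles $\spb_r=\Sym^r\HB\otimes\Lo^{n-r}\EB$, $0\le r\le n$. There are four partial Clifford multiplications $\mu^\pm_\pm(h\otimes e)$. Each is $\sqrt2$ times the product of an operator on $\Sym^rH$ and an operator on $\Lo^sE$. The upper sign $+$ or $-$ selects $h\cdot$ or $\frac1rh^\sharp\es$, and the lower sign $+$ or $-$ selects $e\dn$ or $e^\sharp\es$. Clifford multiplication is $\mu^+_-+\mu^-_+$. We have
$$E\otimes\Lo^sE=\Lo^{s+1}E\oplus\Lo^{s-1}E\oplus K^sE,$$
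where $K^sE$ is the Cartan product. Thus $\nabla\psi$ has at most six components for $\psi\in\Gamma(\spb_r)$. They are the four sections $D^\pm_\pm\psi=\mu^\pm_\pm\nabla\psi$ and the projections $T^\pm\psi$ to $\Sym^{r\pm1}\HB\otimes K^{n-r}\EB$.

A \emph{quaternionic Killing spinor} with parameter $\lambda\neq0$ is a non--zero section $(\psi_0,\psi_1,\psi_-)$ of $\spb_0\oplus\spb_1\oplus\Lo^{n-2}\EB$ satisfying
\begin{equation}\label{kill}
\begin{aligned}
\nabla_X\psi_0&=-\tfrac{\lambda}{n+3}\,\mu^-_+(X)\psi_1,\\
\nabla_X\psi_1&=-\tfrac{\lambda}{4n}\,\mu^+_-(X)\psi_0+\tfrac{3\lambda}{2(n+3)}\,\mu^+_+(X)\psi_-,\\
\nabla_X\psi_-&=-\tfrac{\lambda}{4n}\,\mu^-_-(X)\psi_1.
\end{aligned}
\end{equation}
Globally the third bundle is defined as a summand of $TM\otimes\spb_1$. Contracting (\ref{kill}) gives $D\psi_0=\lambda\psi_1$ and $D\psi_1=\lambda\psi_0$. Changing the sign of $\psi_1$ changes the sign of $\lambda$.

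\subsection{The Killing Connection}

We recall the interpretation of (\ref{kill}) from \cite{KSW3}, and include the computation because we allow complex $\lambda$. Put $F=H\oplus E$ and $B=L_H-\frac12L_E$. The elements of $\Lo^nF$ are the forms
$$\Psi=\phi_0+\phi_1+B\wedge\phi_-,\qquad\phi_0\in\Lo^nE,\quad\phi_1\in H\wedge\Lo^{n-1}E,\quad\phi_-\in\Lo^{n-2}E.$$
Let $X=h\otimes e$ act as $he\in\Sym^2F$. From $X\cdot L_H=h\wedge e=-X\cdot L_E$ we obtain
\begin{equation}\label{act}
\begin{aligned}
X\cdot\phi_0&=h\wedge e^\sharp\es\phi_0,\\
X\cdot(h'\wedge\phi)&=\sigma(h,h')\,(e\dn\phi-B\wedge e^\sharp\es\phi),\\
X\cdot(B\wedge\phi_-)&=\tfrac32\,h\wedge(e\dn\phi_-).
\end{aligned}
\end{equation}
By Schur's lemma the two maps
\begin{equation}\label{inj}
\phi_1\longmapsto\big(X\mapsto(X\cdot\phi_1)_0\big),\qquad(\phi_0,\phi_-)\longmapsto\big(X\mapsto X\cdot(\phi_0+B\wedge\phi_-)\big)
\end{equation}
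are injective.

\begin{Lemma}\label{conn}
Put $\alpha=\sqrt{(n+3)/(4n)}$ and $c=\lambda/\sqrt{2n(n+3)}$. Then (\ref{kill}) says that $\Psi=\alpha\psi_0+\psi_1-\alpha^{-1}B\wedge\psi_-$ is parallel for $\nabla^F_X:=\nabla_X+cX\cdot$. For a non--zero solution neither $\psi_0$ nor $\psi_1$ vanishes on an open set, and $\lambda^2=\lambda_0^2$. For this value of $\lambda$ the curvature of $\nabla^F$ is $R^{hyper}$.
\end{Lemma}

\proof The first claim follows from (\ref{act}), since $c/(\sqrt2\alpha)=\lambda/(n+3)$ and $c\alpha/\sqrt2=\lambda/(4n)$. The claim about vanishing follows from the injectivity of (\ref{inj}). We have $[he,h'e']=\sigma(e,e')hh'+\sigma(h,h')ee'$. By (\ref{curv}) the curvature of $\nabla^F$ is therefore
$$R^{hyper}_{X,Y}+\big(c^2-\tfrac{\kappa}{8n(n+2)}\big)[X,Y].$$
The coefficient vanishes exactly for $\lambda^2=\lambda_0^2$. If it does not vanish, we take $h=h'$ and find that $\Sym^2H$ annihilates $\Psi$. Then $\psi_1=0$ and so $\Psi=0$. \qed

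In particular there are no solutions for $\kappa=0$. From now on $\lambda^2=\lambda_0^2$, and we scale the metric so that $\kappa=16\eps\,n(n+2)$ with $\eps=\pm1$. Thus $c^2=2\eps$.

\subsection{Cones, Joins and Extensions}\label{models}

The quaternionic structure $\eps J\oplus J$ of $\FB=\HB\oplus\EB$ is $\nabla^F$--parallel. So $\FB$ is a bundle of right $\Hq$--modules with a parallel quaternionic hermitean form $\la\,,\ra$, linear in the second argument. This form is positive on $\EB$ and has the sign $\eps$ on $\HB$.

The \emph{Swann bundle} is $\Sw=(\HB\setminus0)/\pm1$. Let $\xi$ be the tautological section of the pull--back of $\FB$. The map $v\mapsto\nabla^F_v\xi$ identifies $T\Sw$ with this pull--back. The resulting connection on $\Sw$ has torsion $R^{hyper}\xi=0$. Hence $\nabla^F$ is the Levi--Civita connection of a hyperk\"ahler metric, indefinite if $\eps=-1$, and $\nabla\xi=\id$. The fields $\xi q$, $q\in\Hq$, generate the action of $\Hq^*$. A vector $v$ projects to a vector of squared length $|v_\EB|^2/|\la\xi,\xi\ra|$ on $M$.

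A hyperk\"ahler manifold with a field $\xi$ such that $\nabla\xi=\id$ will be called a \emph{cone}. We use the following converse \cite{Sw,ACDM}: a cone with $\eps\la\xi,\xi\ra>0$ and with $(\xi\Hq)^\perp$ positive definite is locally the Swann bundle of its quotient by $\xi\Hq$, and this quotient is quaternionic K\"ahler with scalar curvature of sign $\eps$. In dimension four ``quaternionic K\"ahler'' means self--dual Einstein.

Joins also make sense for $\eps=-1$. In this case exactly one of the factors $\Hq^d,C_1,\dots,C_m$ has quaternionic index one, and we divide the open set $\la\xi,\xi\ra<0$ by $\Hq^*$. If that factor is $C_i$, full holonomy means $\Sp(1,n_i)$.

\medskip\noindent{\bf Definition.} Let $M_1$ be quaternionic K\"ahler of negative scalar curvature with globally defined $\HB$, and let $d\ge1$. The \emph{hyperbolic extension} of $M_1$ is the join formed from $C_1=\HB\setminus0$ and the positive definite space $\Hq^d$. Here we put no condition on the holonomy of $C_1$.

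\medskip\noindent{\bf Definition.} Let $\Sigma^{4n-1}$ carry a foliation with three--dimensional leaves and a transverse hyperk\"ahler structure. Let $\theta$ be the projection of $T\Sigma$ to the normal bundle $\mathcal N$. Let $\eta$ be an $\mathrm{Im}\,\Hq$--valued $1$--form which is a coframe on the leaves and satisfies
\begin{equation}\label{deta}
d\eta(X,Y)=2\,\mathrm{Im}\la\theta X,\theta Y\ra.
\end{equation}
We give $\Sigma$ the metric $|\theta|^2+|\eta|^2$. Its \emph{parabolic extension} is $\R\times\Sigma$ with the metric
\begin{equation}\label{par}
g=dt^2+e^{2t}|\theta|^2+e^{4t}|\eta|^2.
\end{equation}
Locally $\Sigma=Q\times\R^3$, where $Q^{4n-4}$ is an arbitrary hyperk\"ahler manifold.

\section{Prolongation of the Twistor Equations}

The derivation of (\ref{kill}) in \cite{KSW2} integrates by parts with derivatives of the eigenspinor. Near a singular set we have no control over these derivatives, so we need a local argument. We begin with an algebraic fact.

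\begin{Lemma}\label{delta}
For $\beta\in E^*\otimes\Lo^{n-1}E$ put $\partial_\pm\beta(e,e')=e\dn\beta(e')\pm e'\dn\beta(e)$. Then $\partial_-$ is injective, and the kernel of $\partial_+$ consists of the maps $e\mapsto e\dn\chi$ with $\chi\in\Lo^{n-2}E$.
\end{Lemma}

\proof The three summands $\Lo^nE$, $K^{n-1}E$ and $\Lo^{n-2}E$ are inequivalent, so it suffices to test one vector in each. For $\beta(e)=e^\sharp\es(p_1\wedge\dots\wedge p_n)$ we have $\partial_\pm\beta(p_1,q_1)\ne0$. For $\beta(e)=\sigma(p_1,e)\,p_1\wedge\dots\wedge p_{n-1}$ we have $\partial_\pm\beta(p_n,q_1)\neq0$. For $\beta(e)=e\dn(p_3\wedge\dots\wedge p_n)$ we have $\partial_+\beta=0$ and $\partial_-\beta(p_1,p_2)\ne0$. \qed

\begin{Theorem}\label{prol}
Let $M$ be any quaternionic K\"ahler spin manifold with $\kappa\ne0$.
\begin{enumerate}
\item[(a)] A section $\psi_1$ of $\spb_1$ is a component of a solution of (\ref{kill}) if and only if $D^+_\pm\psi_1=0$ and $T^\pm\psi_1=0$.
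\item[(b)] A section $\psi_0$ of $\spb_0$ is a component of a solution of (\ref{kill}) if and only if $T^+\psi_0=0$.
\end{enumerate}
In both cases the solution is unique.
\end{Theorem}

\proof The conditions say that $\nabla\psi_1$, respectively $\nabla\psi_0$, lies in the image of the second, respectively the first, map in (\ref{inj}). They are therefore necessary. Uniqueness follows from Lemma \ref{conn}. For any section $\Psi$ of $\Lo^n\FB$ the $1$--form $\omega=\nabla^F\Psi$, with components $\omega_0,\omega_1,\omega_-$, satisfies
\begin{equation}\label{bianchi}
d^\nabla\omega(X,Y)+c\big(X\cdot\omega(Y)-Y\cdot\omega(X)\big)=R^{hyper}_{X,Y}\Psi.
\end{equation}

(a) Put $\phi_1=\psi_1$ and choose $\phi_0,\phi_-$ such that $\omega_1=0$. Fix $h\neq0$ and define $S(e,e')\in\Lo^{n-1}E$ by $h\wedge S(e,e')=he\cdot\omega(h\otimes e')$. The middle component of (\ref{bianchi}) for $X=h\otimes e$, $Y=h\otimes e'$ says that $S$ is symmetric. The composition of the operators $e^2$ and $he$ vanishes on $\Lambda F$, so $e^2\cdot S(e,e')=0$. Polarizing and using the symmetry we get
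$$p^2\cdot S(q,q)=-2\,pq\cdot S(p,q)=q^2\cdot S(p,p)\qquad\mbox{for all }p,q\in E.$$
If $\sigma(p,q)\ne0$, the images of $p^2$ and $q^2$ on $\Lambda E$ are $p\wedge\Lambda E'$ and $q\wedge\Lambda E'$, where $E'$ is the symplectic complement of $p,q$. These spaces meet only in $0$. Hence $q^2\cdot S(p,p)=0$ for generic $q$, and $S(p,p)$ is $\Sp(n)$--invariant. As $n\ge2$, this gives $S=0$. The injectivity of (\ref{inj}) now yields $\omega=0$.

(b) Put $\phi_0=\alpha\psi_0$ and $\phi_-=0$, and choose $\phi_1$ such that $\omega_0=0$. Consider the $\spb_0$--component of (\ref{bianchi}). For $X=h\otimes e$, $Y=h\otimes e'$ it says that $\partial_-$ annihilates the map $e\mapsto h^\sharp\es\omega_1(h\otimes e)$. By Lemma \ref{delta} this map is zero for every $h$. Therefore $\omega_1(h\otimes e)=h\wedge\gamma(e)$ with $\gamma$ independent of $h$. For $Y=h'\otimes e'$ with $\sigma(h,h')=1$ the same component reads
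$$c\,\partial_+\gamma(e,e')=\mathfrak R_{e,e'}\cdot\phi_0.$$
The left side lies in an equivariant image of $E\otimes\Lo^{n-1}E$, and the right side in one of $\Sym^4E\otimes\Lo^nE$. These two representations have no common summand. Indeed, all weights of $E\otimes\Lambda^{n-1}E\otimes\Lambda^nE$ have coordinates at most $3$, so $\Sym^4E$ does not occur in it. Thus $\partial_+\gamma=0$ and $\gamma(e)=e\dn\chi$. Replacing $\phi_-$ by $-\frac2{3c}\chi$ makes $\omega_1=0$, and the proof of (a) applies. \qed

\section{The Holonomy of the Killing Connection}

\subsection{The Holonomy Algebra}

Let $\hol\subset\Sym^2F$ be the complexified holonomy algebra of $\nabla^F$ at some point. Dimensions of quaternionic subspaces of $F$ are counted over $\Hq$. For such subspaces orthogonality with respect to $\la\,,\ra$ and to $\sigma$ is the same.

\begin{Proposition}\label{holo}
There are mutually orthogonal quaternionic subspaces $V_1,\dots,V_m\subset F$, each containing a positive vector, such that $\hol=\Sym^2V_1+\dots+\Sym^2V_m$.
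\end{Proposition}

\proof We use Berger's theorem in the algebraic form due to J.~Simons \cite{Si}. The values of a Ricci--flat curvature tensor on a euclidean space generate a direct sum of ideals acting on mutually orthogonal subspaces, each transitively on the unit sphere of its subspace. Apply this to $R^{hyper}$ at a point $y$, viewed as a curvature tensor on the positive definite space $\EB_y$. The subspaces $W_j$ are then quaternionic. By the classification of transitive actions on spheres, the complexified ideals are the $\Sym^2W_j$.

Call a quaternionic subspace $V\subset F$ \emph{full} if it contains a positive vector and $\Sym^2V\subset\hol$. By the preceding paragraph and the Ambrose--Singer theorem, $\hol$ is spanned by the spaces $\Sym^2V$ with $V$ full. Suppose that $V$ and $W$ are full and not orthogonal. Then $\sigma(v,w)\ne0$ for a dense set of pairs $(v,w)\in V\times W$. Since $[v^2,w^2]=4\sigma(v,w)\,vw$, all products $vw$ lie in $\hol$, and $V+W$ is full. So the maximal full subspaces are mutually orthogonal. \qed

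\subsection{Local Normal Forms}

\begin{Lemma}\label{zero}
Let $W$ be a positive definite parallel subbundle of the tangent bundle of a connected cone. If the component $\xi_W$ of $\xi$ has a zero, then $W$ is flat.
\end{Lemma}

\proof By the local de Rham--Wu theorem \cite{Wu}, $W$ is tangent to a Riemannian factor, on which $\nabla\xi_W=\id$. The flow of $-\xi_W$ contracts a small ball around the zero into itself. At time $\tau$ it multiplies the norm of the curvature by $e^{2\tau}$. So the curvature vanishes on this ball, and by analyticity $W$ is flat everywhere. \qed

Assume first that all $V_i$ are non--degenerate. Then $F=V_0\oplus V_1\oplus\dots\oplus V_m$ with trivial action on $V_0$, and $\Sw$ is locally a product of cones with fields $\xi_0,\dots,\xi_m$. The field $\xi_0$ identifies the flat factor with an open subset of $V_0$. For $i\geq1$ we have $\la\xi_i,\xi_i\ra\ne0$. This follows from Lemma \ref{zero} if $V_i$ is positive, and from $\la\xi,\xi\ra<0$ otherwise. The curvature annihilates $\xi_i\Hq$, so $\dim V_i\ge2$. Thus \emph{$M$ is locally a join with $d=\dim V_0$ and $n_i+1=\dim V_i$}. This is the only case for $\kappa>0$.

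If some $V_i$ is degenerate, its radical is a null line $\ell$ orthogonal to all $V_j$. Then $\hol$ annihilates $\ell$, and the next lemma applies.

\begin{Lemma}\label{null}
If $\FB$ has a parallel null section $\nu\neq0$, then $M$ is locally a parabolic extension. If in addition $M$ is complete, it is globally the parabolic extension of a complete $\Sigma$. Conversely, every parabolic extension is quaternionic K\"ahler with such a section, and it is complete if $\Sigma$ is.
\end{Lemma}

\proof There is a unique section $s$ of $\HB$ such that $\la s,s\ra=-1$ and $\la\nu,s\ra=:e^t$ is real and positive. Define $\nu'$ and $s'$ by
$$s=e^t\nu'-\tfrac12e^{-t}\nu,\qquad s'=e^t\nu'+\tfrac12e^{-t}\nu.$$
Then $\nu'$ is null, $\la\nu,\nu'\ra=1$, and $s'$ is a unit section of $\EB$. Let $\mathcal N$ be the orthogonal complement of $\nu$ and $\nu'$. Since $\nabla^F$ is hermitean, it has the form
\begin{equation}\label{heis}
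\nabla^F\nu=0,\qquad\nabla^F\nu'=\theta+\nu\eta,\qquad\nabla^Fv=\nabla^{\mathcal N}v-\nu\la\theta,v\ra\quad(v\in\Gamma(\mathcal N)),
\end{equation}
where $\theta$ takes values in $\mathcal N$ and $\eta$ in $\mathrm{Im}\,\Hq$. The $\EB$--component of $\nabla^Fs$ is $s'(dt+e^{2t}\eta)+e^t\theta$. It is an isometry $TM\to\EB$, so $(dt,\eta,\theta)$ is a coframe and (\ref{par}) holds.

The curvature annihilates $\nu$ and $s$, and hence $\nu'$. By (\ref{heis}) this is equivalent to $d^{\nabla^{\mathcal N}}\theta=0$ together with (\ref{deta}). So $\ker\theta=\ker d\eta$ is integrable, and by Cartan's formula $\la\theta,\theta\ra$ descends to the local leaf spaces $Q$. Its three fundamental forms are closed, so $Q$ is hyperk\"ahler. The connection $\nabla^{\mathcal N}$ is metric and $\theta$ is closed for it, so it is the pull--back of the Levi--Civita connection of $Q$. The unit field $\mathrm{grad}\,t$ preserves $\eta$ and $\la\theta,\theta\ra$. Its flow gives the splitting $\R\times\Sigma$, globally if $M$ is complete.

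Conversely, given $\Sigma$, we define a hermitean connection on $\nu\Hq\oplus\mathcal N\oplus\nu'\Hq$ over $\R\times\Sigma$ by (\ref{heis}). Its curvature annihilates $s$. As in Section \ref{models}, the total space of $s\Hq\setminus0$ is a cone, and the quotient metric is (\ref{par}). For bounded $t$ this metric is uniformly equivalent to the product metric, and $|dt|=1$. So it is complete if $\Sigma$ is. \qed

\subsection{The Number of Solutions}

\begin{Theorem}\label{local}
Every quaternionic K\"ahler manifold with $\kappa\ne0$ is locally of one of the following two types. The dimension of the space of local solutions of (\ref{kill}) is the coefficient of $x^n$ in $(1-x^2)P$.
\begin{enumerate}
\item[(J)] A join. Here $P=(1+x)^{2d}\prod_iP_{n_i+1}$.
\item[(P)] A parabolic extension over $Q=\Hq^d\times Q_1\times\dots\times Q_m$, where $Q_i$ has holonomy $\Sp(k_i)$ and precisely the factors $Q_1,\dots,Q_a$, $a\ge1$, are not locally cones. Here, with $k=k_1+\dots+k_a$,
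$$P=(1+x)^{2d}\Big(P_{k+2}+2xP_{k+1}+x^2\prod_{i\le a}P_{k_i}\Big)\prod_{i>a}P_{k_i}.$$
\end{enumerate}
\end{Theorem}

\proof Since $\Lambda^nF\cong\Lo^nF\oplus\Lambda^{n-2}F$, it suffices to show that $P$ is the Poincar\'e polynomial of $(\Lambda F)^\hol$. In case (J) this algebra is the tensor product of $\Lambda V_0$ and the algebras generated by the $L_{V_i}$. This gives the formula.

Consider now any parabolic extension and put $\ell=\nu\Hq$. As $\hol$ annihilates $\ell$, each $V_i$ lies in $\ell^\perp$. It is degenerate if it contains $\ell$, and positive otherwise. The images of the $V_i$ in $\ell^\perp/\ell=TQ$ are tangent to the non--flat de Rham factors $Q_i$.

Divide $\FB$ by $\ell$ and by all factors of $TQ$ except $TQ_i$. By (\ref{heis}), a section $\nu'-\xi_i$ of this quotient is parallel exactly if $\nabla\xi_i=\id$ on $Q_i$. On the other hand, the class of $f\in F$ is $\hol$--invariant exactly if $\sigma(v,f)v\in\ell$ for all $v\in V_i$, that is, if $f\perp V_i$. Such an $f$ with $\la\nu,f\ra=1$ exists if and only if $\ell\not\subset V_i$. So $V_i$ is degenerate precisely when $Q_i$ is not locally a cone. In particular the two types cover all cases.

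In case (P) choose a null line $\ell'\neq\ell$ orthogonal to $V_{a+1},\dots,V_m$. For $i\le a$ write $V_i=\ell\oplus U_i$ with $U_i\perp\ell'$. Put $U=\bigoplus U_i$ and $F'=\ell\oplus U\oplus\ell'$. The orthogonal complement of $F'$ contributes $(1+x)^{2d}\prod_{i>a}P_{k_i}$ as before. On $F'$ the holonomy algebra is
$$\mathfrak n\oplus\bigoplus_{i\le a}\Sym^2U_i,\qquad\mathfrak n=\Sym^2\ell\oplus\ell\cdot U,$$
and $\mathfrak n$ is the nilradical of the stabilizer of the isotropic complex plane $\ell$. The $\mathfrak n$--invariants in an irreducible representation form the irreducible Levi module through the highest weight vector. In $\Lo^sF'$ they are therefore $\C$ for $s=0$, $\ell$ for $s=1$, and $\Lambda^2\ell\wedge\Lo^{s-2}U$ for $s\geq2$. Now
$$\Lambda F'=\bigoplus_{s=0}^{k+2}\ \bigoplus_{j=0}^{k+2-s}L_{F'}^j\wedge\Lo^sF'.$$
The terms $s=0,1$ contribute $P_{k+2}+2xP_{k+1}$. The $\mathfrak n$--invariants of the remaining terms form a graded $\Sp(k)$--module isomorphic to $\Lambda U$ with degrees shifted by two. They contribute $x^2\prod_{i\le a}P_{k_i}$. \qed

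\begin{Corollary}\label{exist}
A join has non--zero local solutions if and only if it is balanced. A manifold of type (P) with $a=m$ has non--zero local solutions if and only if $2k_i\le n$ for all $i$, and $d\ge1$ in case $n$ is odd.
\end{Corollary}

\proof Let $[j]$ be the irreducible $\mathfrak{sl}_2$--module with character $x^{-j}P_j$. The number of solutions is the multiplicity of $[1]$ in the module with character $x^{-n-1}P$. By the Clebsch--Gordan formula, $[1]$ occurs in $\bigotimes[j_i]$ exactly if $\sum j_i$ is odd and no $2j_i$ exceeds $1+\sum j_i$. Put $t=d+\sum j_i$. It follows that $[1]$ occurs in $\bigotimes[j_i]\otimes([1]\oplus2[0])^{\otimes d}$ exactly if
$$2j_i\le t+1\quad\mbox{for all }i,\qquad\mbox{and}\qquad d\ge1\quad\mbox{if $t$ is even}.$$
For a join take $j_i=n_i+1$ and $t=n+1$. For the third term in (P) take $j_i=k_i$ and $t=n-1$. The first two terms in (P) contribute only if $d\ge k$, and then the stated conditions hold anyway. \qed

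\begin{Corollary}
If $R^{hyper}=0$, the space of local solutions has dimension $\binom{2n+2}{n}-\binom{2n+2}{n-2}$. Otherwise its dimension is at most $\binom{2n-2}{n}-\binom{2n-2}{n-6}$, with equality for $\HP{n-2}*\C P^2$.
\end{Corollary}

\proof If $\hol=0$ then $P=(1+x)^{2n+2}$. Otherwise $\hol$ contains $\Sym^2V$ for some $V$ of dimension two. The invariants of $\Sym^2V$ have Poincar\'e polynomial $(1+x)^{2n-2}P_2$. This holds for degenerate $V$ as well, because $P_3+2xP_2+x^2P_1=(1+x)^2P_2$. \qed

\section{The Limiting Case}

In this section $\kappa>0$, and we prove Theorem \ref{A}.

\subsection{Minimal Eigenspinors}

We need two consequences of the matrix Weitzenb\"ock formula in \cite[Sections 3, 4]{KSW2}. That formula is an identity of differential operators. Its integrated forms therefore hold for compactly supported sections, and by continuity on $H^1_0$. For a section $\psi$ of $\spb_r$ the key identity of \cite[Section 4]{KSW2} reads
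\begin{equation}\label{w1}
\tfrac{n+r+2}{n+2}\tfrac\kappa4\|\psi\|^2=\|D^-_+\psi\|^2+\tfrac{n+r+2}{n+r+3}\|D^+_-\psi\|^2-\tfrac{r+1}{r+2}\Big(\tfrac1{n-r+1}\|D^+_+\psi\|^2+2\|T^+\psi\|^2\Big).
\end{equation}
If $r=1$ and $D^+_\pm\psi=0=T^+\psi$, the second and third rows of the matrix formula become
\begin{align*}
\tfrac{3}{n+2}\tfrac\kappa4\|\psi\|^2&=\tfrac3{4n}\|D^-_+\psi\|^2+\tfrac9{8(n+4)}\|D^-_-\psi\|^2+\tfrac32\|T^-\psi\|^2,\\
\tfrac{(n+3)(n-1)}{n(n+2)}\tfrac\kappa4\|\psi\|^2&=\tfrac{n-1}{4n}\|D^-_+\psi\|^2+\tfrac{3(n+3)}{8(n+4)}\|D^-_-\psi\|^2-\tfrac12\|T^-\psi\|^2.
\end{align*}
Eliminating $D^-_-\psi$ gives in this case
\begin{equation}\label{w2}
\lambda_0^2\|\psi\|^2=\|D^-_+\psi\|^2+\tfrac{n(n+4)}2\|T^-\psi\|^2.
\end{equation}

\begin{Proposition}\label{limit}
We have $\|D\psi\|^2\ge\lambda_0^2\|\psi\|^2$ on $H^1_0$. Equality holds for some $\psi\ne0$ if and only if $M$ is $2$--closed and carries a quaternionic Killing spinor. In this case the multiplicity of $\lambda_0^2$ is twice the dimension of the space of solutions of (\ref{kill}).
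\end{Proposition}

\proof By the Lichnerowicz formula the form $\|D\psi\|^2$ is the sum of its restrictions to the $\spb_r$. On $\spb_r$ it equals $\|D^-_+\psi\|^2+\|D^+_-\psi\|^2$, and $D^-_+=0$ on $\spb_0$. So (\ref{w1}) gives the estimate, which is strict for $r\ge2$. A section attaining equality is an eigenspinor of $D^2$ and hence smooth. For $r=0$ equality means $T^+\psi=0$. For $r=1$ it means $D^+_\pm\psi=0=T^+\psi$, and then $T^-\psi=0$ by (\ref{w2}). By Theorem \ref{prol} the eigenspace is spanned by those components $\psi_0$ and $\psi_1$ of Killing spinors which lie in $H^1_0$.

A parallel section $\Psi$ has constant length, so its components and their derivatives are bounded. If $M$ is $2$--closed they all lie in $H^1_0$. It remains to show that $M$ is $2$--closed whenever one of the components $\phi\in\{\phi_0,\phi_1\}$ of some parallel $\Psi\ne0$ lies in $H^1_0$.

Both components satisfy $\nabla^*\nabla\phi_j=b\,\phi_j$ with $b=\lambda_0^2-\kappa/4$. The injectivity of (\ref{inj}) gives a constant $A$ with
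\begin{equation}\label{bounds}
|\phi_1|\le A|\nabla\phi_0|,\qquad|\nabla\phi_1|\le A,\qquad1\le A(|\phi_1|^2+|\nabla\phi_1|^2).
\end{equation}
In particular $\phi_1\in L^2$ in either case. By Lemma \ref{conn} and analyticity, $v:=|\phi|$ is positive almost everywhere.

We claim that $|\nabla_X\phi|^2\le\frac14|\nabla\phi|^2$ for unit vectors $X$, so that $4|dv|^2\le|\nabla\phi|^2$. For $\phi=\phi_1$ note that $\phi_0+B\wedge\phi_-$ is $\Sp(1)$--invariant. Hence $|\nabla_X\phi_1|$ is constant on the unit sphere of the quaternionic line through $X$. For $\phi=\phi_0$ use (\ref{kill}), the inequality $|\mu^-_+(X)\psi_1|\le|\psi_1|$, and the identity $\sum_a|\mu^-_+(X_a)\psi_1|^2=(n+3)|\psi_1|^2$ for an orthonormal basis \cite[Lemma 2.5]{KSW2}.

For $\delta>0$ the function $\zeta=\min(v/\delta,1)$ and the section $\phi/\max(v,\delta)^2$ lie in $H^1_0$. Testing the equation for $\phi$ with this section gives
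\begin{equation}\label{log}
b\|\zeta\|^2=\int_{v\le\delta}\frac{|\nabla\phi|^2}{\delta^2}+\int_{v>\delta}\frac{|\nabla\phi|^2-2|dv|^2}{v^2}\ \ge\ 4\|d\zeta\|^2+2\int_{v>\delta}|d\log v|^2.
\end{equation}
Next we test the equation for $\phi_1$ with $\chi^2\phi_1$, where $0\le\chi\le1$ has compact support. This gives
$$\int\chi^2|\nabla\phi_1|^2\le b\|\phi_1\|^2+2A\|\phi_1\|\,\|d\chi\|.$$
By (\ref{bounds}) we obtain $\|\chi\|^2\le A'(1+\|d\chi\|)$ with $A'$ independent of $\chi$. By approximation this also holds for $\chi=\zeta$. Together with (\ref{log}) it bounds $\|\zeta\|$ independently of $\delta$. Letting $\delta\to0$ we see that $M$ has finite volume, and then (\ref{log}) shows $d\log v\in L^2$. Finally
$$\|d\zeta\|^2\le\int_{0<v\le\delta}|d\log v|^2\longrightarrow0,$$
so $\zeta\to1$ in $H^1$. \qed

Proposition \ref{limit}, Theorem \ref{local} and Corollary \ref{exist} prove parts (a) and (b) of Theorem \ref{A}.

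\subsection{The Global Structure}

Assume now that $M$ is $p$--closed with $p>2$. As the volume is finite, we may take $p\le4$. Let $C$ be the universal cover of $\Sw$, so that $C/\Hq^*$ is the universal cover of $M$. We globalize the local splitting of $C$ by analytic continuation. The method is the classical one for complete analytic manifolds \cite[Chapter VI]{KN}, with Morrey's inequality in place of completeness.

Call a closed subset $Z$ of a manifold \emph{negligible} if $O\setminus Z$ is non--empty and connected for every non--empty connected open set $O$. It suffices to check this on a basis of the topology. The property passes to closed subsets, finite unions and preimages under submersions. Conversely, a closed set is negligible if its preimage under a surjective submersion is. A bar denotes metric completion.

\begin{Lemma}\label{ext}
Let $X$ be a simply connected analytic Riemannian manifold, and consider a germ of a totally geodesic Riemannian submersion from $X$ to $C$. Its analytic continuations are the germs of a single map $f:X\setminus Z\to C$, where $Z$ is negligible. This map extends to a $1$--Lipschitz map $\bar X\to\bar C$.
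\end{Lemma}

\proof Choose smooth compactly supported functions $\chi_j:M\to[0,1]$ which equal $1$ on the members of a compact exhaustion and satisfy $\|d\chi_j\|_{L^p}\le2^{-j}$. Then
$$u=\sum_j(1-\chi_j)+\sqrt{1+\log^2|\xi|}$$
is a smooth proper function on $\Sw$, and $du\in L^p$ on every set $\{|\xi|\le R\}$. The geodesic flow, where it is defined, is injective and preserves the Liouville measure. By Fubini's theorem, for almost every $y$ the function $|du|\circ\exp_y$, extended by zero, is in $L^p_{loc}(T_y\Sw)$. We lift $u$ to $C$ and call the points over such $y$ \emph{good}.

Let $G$ be the connected component of the given germ in the sheaf of analytic maps from $X$ to $C$. It is Hausdorff, its projection $s:G\to X$ is a local homeomorphism, and all its elements are germs of totally geodesic Riemannian submersions. Germs with good value are thus dense in $G$. Let $O\subset X$ be a small convex ball. We may choose $r$ larger than its diameter and smaller than the injectivity radius at all its points.

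Consider a germ in $G$ at $x\in O$ with good value $y$ and differential $A$. It is continued by $\exp_y\circ A\circ\exp_x^{-1}$ to $\exp_x\Omega$, where $\Omega$ is the open star--shaped set of all $v$ with $|v|<r$ for which $\exp_yAv$ is defined. On $\Omega$ we have
$$|d(u\circ\exp_y\circ A)|\le\mathrm{const}\cdot|du|\circ\exp_y\circ A.$$
The right side is in $L^p$, since $A$ is surjective, and it is bounded near $0$. So it is in $L^p$ on almost every $2$--plane through $0$. In such a plane take the largest open disc around $0$ contained in $\Omega$. As $p>2$, Morrey's inequality bounds $u\circ\exp_y\circ A$ on this disc. The corresponding geodesics stay in a compact subset of $\Sw$, so they can all be prolonged by a fixed amount. Hence the disc has radius $r$.

It follows that $\Omega$ contains the segment between almost every pair of points of the $r$--ball, so its complement is negligible. Thus every germ over $O$ with good value lies on a section of $s$ defined off a negligible subset of $O$. These sections cover $s^{-1}(O)$. Indeed, any germ is represented on a small convex ball, and there it agrees with the section through each of its germs with good value.

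If two of these sections agree at one point, they agree on their connected common domain. So every component of $s^{-1}(O)$ is mapped homeomorphically onto the complement of a negligible subset of $O$. Such a component stays non--empty and connected over every connected open subset of $O$. The components therefore form the sheets of a covering of $X$ which contains $G$ as a dense subset. This covering is connected and hence has one sheet. This proves the first claim.

For a dense set of pairs of points in $O$, the map $f$ is defined along the geodesic segment joining them. So $f$ is $1$--Lipschitz on $O\setminus Z$ and extends over $O$ with values in $\bar C$. The extension is locally $1$--Lipschitz on the length space $X$, which proves the second claim. \qed

\begin{Proposition}\label{global}
The universal cover of $M$ is an open dense subset of a join.
\end{Proposition}

\proof On $C$ we have the parallel splitting $TC=V_0\oplus\dots\oplus V_m$. The bundle $V_0$ is trivial, so $\xi_0$ is a $1$--Lipschitz map $w:C\to\Hq^d$. Put $X=\Hq^d\times C^m$ and $\Delta(x)=(w(x),x,\dots,x)$. Choose a product neighbourhood $O_0\times\dots\times O_m$ of $x$. Near $\Delta(x)$ let $f(v,x_1,\dots,x_m)$ be the point with $w=v$ whose $i$--th coordinate is that of $x_i$ for each $i$. As $x$ varies, these germs are continuations of each other. Lemma \ref{ext} gives a $1$--Lipschitz map $f:\bar X\to\bar C$ with $f\circ\Delta=\id$. It satisfies
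\begin{equation}\label{band}
w(f(v,x_1,\dots,x_m))=v,\qquad f\big(v,f(z_1),\dots,f(z_m)\big)=f(v,z_{11},\dots,z_{mm}),
\end{equation}
where $z_{ii}$ is the $i$--th $C$--component of $z_i\in X$. Indeed, these identities hold near the diagonal, both sides are analytic off a negligible set, and both sides are continuous.

Fix $o\in C$ and put $\pi_i(x)=f(0,o,\dots,x,\dots,o)$, with $x$ in the $i$--th place. Let $C_i=\pi_i(C)\subset\bar C$ and $Y=\Hq^d\times C_1\times\dots\times C_m\subset\bar X$. Put
$$\pi=(w,\pi_1,\dots,\pi_m):\bar C\to\bar X,\qquad\Pi=\id\times\pi_1\times\dots\times\pi_m:X\to Y.$$
From (\ref{band}) and $o=f(\Delta(o))$ we get
$$f\circ\Pi=f,\qquad f\circ\pi=\id,\qquad\pi\circ f=\Pi.$$
By the last identity, $\pi_i$ depends only on the $i$--th coordinate in a small product neighbourhood. So $\pi$ is locally a product of $1$--Lipschitz maps, and hence is $1$--Lipschitz. Since $f\circ\pi=\id$, it preserves distances.

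If $y\in Y$ is close to $\pi(x)$ with $x\in C$, then $f(y)$ is close to $x$ and so lies in $C$. Moreover $\pi(f(y))=y$, because $\Pi$ is onto. Thus $\pi(C)$ is open in $Y$. Consequently each $C_i$ is locally isometric to the local factors $O_i$, and so is a Riemannian manifold. The map $\pi$ is an open isometric embedding of $C$, and $\Pi$ is a surjective submersion. As $\Pi^{-1}(Y\setminus\pi(C))\subset Z$, the complement of $\pi(C)$ is negligible.

In particular the part of $\pi(C)$ lying over a connected $O_i\subset C_i$ is connected. There the $V_i$--components of $\xi$ and of the complex structures differ from those pulled back from $O_i$ by parallel tensors, and these vanish on an open set. So the cone structure descends to $C_i$. The fields $\xi_iq$ on $C_i$ are complete, being $\pi_i$--related to complete fields, and they define an action of $\Hq^*$. By Lemma \ref{zero} $\xi_i$ has no zeros, so this action is locally free and proper. The map $\pi$ is equivariant, and dividing by $\Hq^*$ proves the proposition. \qed

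If $\lambda_0^2$ is an eigenvalue, this join is balanced by Corollary \ref{exist}. This proves the first assertion of Theorem \ref{A}(c).

\begin{Corollary}
Let $M$ be $p$--closed with $p>2$ and of bounded curvature. If $\lambda_0^2$ is an eigenvalue, then $M$ is an open dense subset of a finite quotient of $\HP n$.
\end{Corollary}

\proof If $m\ge1$, a balanced join has a factor besides $C_1$. Shrinking the $C_1$--coordinate while fixing the others makes the curvature unbounded. So $m=0$, and the universal cover is open and dense in $\HP n$. Its volume is finite, so the deck group is finite, and it extends to a group of isometries of $\HP n$. \qed

\subsection{Examples}

Let each of $M_1,\dots,M_m$, $m\geq 1$, be $\C P^2$ or a compact Wolf space other than a quaternionic projective space, and let $C_i$ be its Swann bundle. These cones are not flat. By Gallot's theorem \cite{Ga} a Riemannian cone over a complete manifold is flat or locally irreducible, so they have full holonomy. Suppose that the join with $\Hq^d$ is balanced. Let $M$ be the part of it on which the functions $r_i=|\xi_i|/|\xi|$ are positive for all factors, including the flat one if $d\geq1$.

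For $d=0$ the group $\Hq^*/\pm1$ acts freely and $n$ is even. For $d\ge1$ the group $\Hq^*$ acts freely over $M$, so $\HB$ is globally defined. In both cases $M$ is a spin manifold and $\Lo^n\FB$ is globally defined. The forms $L_{V_i}$ and the constant sections of $V_0$ are global, so all local solutions extend to $M$.

The set where all $r_i\ge\delta$ is compact. Its complement has volume $O(\delta^4)$, because every factor has dimension at least four. Cutting off in the Lipschitz functions $r_i$ shows that $M$ is $p$--closed for all $p<4$. Hence $\lambda_0^2$ is an eigenvalue of multiplicity exactly $2N>0$. For example, $N=1$ for the $8$--dimensional space $\HP0*\C P^2$, and $N=2$ for the $32$--dimensional join of three copies of $\mathbf G_2/\mathbf{SO}(4)$.

Finally, take the double cover of $\HP n$ branched along a small sphere of codimension two, and remove the branch locus. This manifold is $2$--closed by the logarithmic cut--off, and it inherits the Killing spinors of $\HP n$. So it attains the bound. Its cone is flat and its volume is twice that of $\HP n$, so its universal cover is not contained in a join. This completes the proof of Theorem \ref{A}.

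\section{Killing Spinors on Complete Manifolds}

Let $M$ be complete and simply connected with $\kappa\neq0$. The universal cover $C$ of $\Sw$ is a principal bundle over $M$ with group $\Hq^*$ or $\Hq^*/\pm1$. If $C$ has a parallel field $\nu\ne0$, then $\la\nu,\xi\ra$ is a non--zero $\Hq^*$--equivariant function. In that case $-1$ acts non--trivially, so $\HB$ and $\FB$ are globally defined.

\begin{Lemma}\label{gallot}
The point $\exp_xv\in C$ is defined whenever $\eps\la\xi+\tau v,\xi+\tau v\ra>0$ for $0\le\tau\le1$. Every positive definite parallel subbundle $W\ne TC$ is flat.
\end{Lemma}

\proof The expression
$$\frac{|v_\EB|^2}{|\la\xi,\xi\ra|}+\frac{|\la\xi,v\ra|^2}{\la\xi,\xi\ra^2}$$
defines an invariant Riemannian metric on the principal bundle $C$. It makes $C\to M$ a Riemannian submersion, so it is complete. Along a geodesic with initial velocity $v$, the field $\xi$ at time $\tau$ is the parallel translate of $\xi+\tau v$. Under our assumption the speed in the complete metric is therefore bounded, and the geodesic exists up to time $1$.

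Now choose $x$ with $\xi\notin W$ and put $v=-\xi_W$. Then
$$\la\xi+\tau v,\xi+\tau v\ra=\la\xi-\xi_W,\xi-\xi_W\ra+(1-\tau)^2|\xi_W|^2$$
has the sign $\eps$ for $0\le\tau\le1$. The field $\xi_W$ vanishes at $\exp_xv$, and Lemma \ref{zero} applies. \qed

\noindent{\bf Proof of Theorem \ref{B}.}\hskip2mm Suppose that $M$ carries a quaternionic Killing spinor. Then $\kappa\neq0$ by Lemma \ref{conn}. If $\hol=0$, then $R^{hyper}=0$ and we are in case (i). So let $m\geq1$. By Corollary \ref{exist} no $V_i$ equals $F$. By Lemma \ref{gallot} no $V_i$ is then positive definite, and in particular $\kappa<0$. The $V_i$ are mutually orthogonal and $F$ has index one. So either all $V_i$ are degenerate, or $m=1$ and $V_1$ is non--degenerate of index one.

In the first case $\FB$ has a global parallel null section. By Lemma \ref{null}, $M$ is the parabolic extension of a complete $\Sigma$, and $a=m$. Corollary \ref{exist} gives (iii).

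In the second case $V_0=V_1^\perp$ is positive and trivial of rank $d\ge1$, and $\xi_0$ is an equivariant submersion $w:C\to\Hq^d$. Put $C_1=w^{-1}(0)$. By Lemma \ref{gallot} the map
$$\{(v,x)\in\Hq^d\times C_1:\ |v|^2+\la\xi,\xi\ra_x<0\}\longrightarrow C,\qquad(v,x)\longmapsto\exp_xv,$$
is defined, and so is its inverse $y\mapsto(w(y),\exp_y(-w(y)))$. It is given by the flows of parallel fields, so it is an isomorphism of cones. Thus $M$ is the hyperbolic extension of $M_1=C_1/\Hq^*$. This is a closed submanifold and a deformation retract of $M$, so it is complete and simply connected. Corollary \ref{exist} gives $2n_1\le n$, which is (ii).

Conversely, $\HB$ is globally defined on all manifolds in the list, so they are spin. They are simply connected, so local solutions extend. In case (i) $\nabla^F$ is flat. In case (iii) the metric is complete by Lemma \ref{null}. Lemma \ref{gallot} then shows that $\hol=0$ or $a=m$, and Corollary \ref{exist} provides a solution. In case (ii) the holonomy is contained in $\Sp(1,n_1)$ with $2n_1\leq n$, and this group fixes a non--zero vector of $\Lo^nF$ by the same corollary.

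It remains to check completeness in case (ii). Using the action of $\Hq^*$, represent a point by $(w,x)$ with $\la\xi_1,\xi_1\ra=-1$ and $|w|<1$, and a tangent vector by $(\dot w,\dot x)$ with $\dot x\perp\xi_1\Hq$. Its squared length is
$$\frac{|\dot x|^2+|\dot w|^2}{1-|w|^2}+\frac{|\la w,\dot w\ra|^2}{(1-|w|^2)^2}.$$
Hence the projection to $M_1$ and the function $\mathrm{artanh}\,|w|$ are both $1$--Lipschitz. Together they form a proper map to the complete space $M_1\times[0,\infty)$, so $M$ is complete. \qed

\end{document}
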